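\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title[Growth tightness in non-inner amenable groups]{Growth tightness in non-inner amenable groups and existence of growth tight metrics}
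\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely generated group that is not inner amenable is growth tight with respect to some finite generating set. This includes all Kazhdan groups with finite FC-centre and all finitely generated groups with positive first $\ell^2$--Betti number. The proof uses a spectral gap for the conjugation action in place of negative curvature, and gives an explicit gap that also holds for confined subgroups. Moreover, for finitely generated groups with a maximal finite normal subgroup, we determine exactly when there is a growth tight left-invariant metric quasi-isometric to a word metric.
\end{abstract}

\maketitle

\section{Introduction}
Passing to a quotient cannot increase the exponential growth rate of a group. A group is \emph{growth tight} with respect to a finite generating set if the rate drops strictly in the quotient by every infinite normal subgroup. The notion is due to Grigorchuk and de la Harpe \cite{GH}, who verified it for free groups with a free basis and related it to the Hopf property. It has since been established for free products and certain amalgams \cite{Sam}, for hyperbolic groups \cite{AL}, for Cayley graphs with a strongly contracting element \cite{ACT,Yang}, and for direct products of such groups with suitable generating sets \cite{CT}. Most recently, Ding and Yang proved that acylindrically hyperbolic groups are growth tight for every finite generating set \cite{DY}.

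All of these proofs rest on negative curvature, and they leave open the basic existence problem: \emph{which finitely generated groups are growth tight for at least one generating set?} We solve it for a class of groups whose definition involves no geometry. Recall that a group is \emph{inner amenable} if it carries a conjugation-invariant mean that vanishes on finite sets.

\begin{thmintro}\label{thmintro:existence}
Let $G$ be an infinite finitely generated group that is not inner amenable. Then every finite subset of $G$ is contained in a finite generating set with respect to which $G$ is growth tight.
\end{thmintro}

The conclusion cannot hold for all generating sets, since $F_2\times F_2$ is not inner amenable and is not growth tight for its standard generators (see \cite{CT}). Nor can the hypothesis be weakened to non-amenability, since $F_2\times\Z$ has no growth tight generating set (Lemma~\ref{lem:necessary}). The hypothesis is, however, satisfied very widely.

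\begin{corintro}\label{corintro:examples}
An infinite finitely generated group in any of the following classes is growth tight with respect to some finite generating set.
\begin{enumerate}
\item Groups with property (T) and finite FC-centre, for example $\Z^n\rtimes \mathrm{SL}_n(\Z)$ for $n\geq 3$.\label{item:T}
\item Groups with positive first $\ell^2$--Betti number.\label{item:betti}
\item Linear groups with finite amenable radical.\label{item:linear}
\item Non-amenable groups in which non-trivial elements have amenable centralizers, for example non-cyclic free Burnside groups of odd exponent at least $665$.\label{item:centralizer}
\item Finite direct products of infinite groups, each of which is either as above or acylindrically hyperbolic with no non-trivial finite normal subgroup.\label{item:product}
\end{enumerate}
\end{corintro}

Each of these classes contains groups that are not acylindrically hyperbolic, with the possible exception of \eqref{item:betti}, and \cite{DY} does not apply to those.

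Theorem~\ref{thmintro:existence} is deduced from a criterion that only has to be checked on one ball. Write $B_m$ for the ball of radius $m$ and $\omega$ for the growth exponent. A subgroup is \emph{confined} by a finite set $P$ if each of its conjugates meets $P$. For example, a normal subgroup is confined by any one of its elements. Growth of confined subgroups and of their Schreier graphs has been studied under negative curvature assumptions in \cite{CGYZ,DY2}.

\begin{thmintro}\label{thmintro:criterion}
Let $G$ be an infinite group with a finite generating set $S$, let $K$ be a finite normal subgroup, and let $\pi$ be the conjugation representation on $\ell^2(G\setminus K)$. Suppose that
\begin{equation}\label{eq:hypothesis}
\Big\lVert \sum_{g\in B_m}\pi(g)\Big\rVert<e^{\omega m}\qquad\text{for some } m\geq1.
\end{equation}
Then for every $q\geq1$ there exists $c>0$ such that the following holds. If a subgroup $H$ is confined by a set $P\subseteq B_\ell\setminus K$ with at most $q$ elements, then
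\[
\omega(H\bs G,S)\leq \omega-c\,e^{-\omega\ell}.
\]
In particular, $G$ is growth tight with respect to $S$.
\end{thmintro}

As in the earlier work on the subject, we produce many elements of $G$ above one element of the quotient by inserting elements of the kernel into a word. What is new is the way these elements are told apart. Two different insertions into the same word differ by an element that, between insertions, is simply conjugated by the letters of the word. By \eqref{eq:hypothesis}, only exponentially few words allow this difference to die out. To obtain Theorem~\ref{thmintro:existence} we then take for $S$ the set of typical positions of a long random walk, enlarged by a small ball. The growth exponent of $S$ is about the entropy of the walk, and the norm in \eqref{eq:hypothesis} is exponentially smaller.

The use of spectral gaps of permutation representations to obtain growth gaps for subgroups goes back to Coulon, Dal'Bo and Sambusetti \cite{CDS}; see \cite{SY} for the dependence of such gaps on the generating set. The idea of forming generating sets from level sets of convolution powers is due to Thom \cite{Thom}.

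\subsection{Growth tight metrics}
Following \cite{ACT}, one can also pose the existence problem for metrics other than word metrics. Call a left-invariant metric on $G$ \emph{admissible} if it is quasi-isometric to a word metric via the identity. We say that an admissible metric is \emph{growth tight} if its growth exponent exists as a limit, which is automatic for word metrics, and is strictly larger than the upper growth exponent of the quotient by any infinite normal subgroup. In this setting we obtain a characterization, which applies to amenable groups as well.

\begin{thmintro}\label{thmintro:metrics}
Let $G$ be an infinite finitely generated group that has a maximal finite normal subgroup, for instance a virtually torsion-free one. The following are equivalent.
\begin{enumerate}
\item $G$ has a growth tight admissible metric.
\item Every infinite normal subgroup $N$ satisfies $\liminf_{n}\frac1n\log\abs{N\cap B_n}>0$.
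\item For every word metric $d_S$ and every $\eps>0$, there are a growth tight admissible metric $d$ and a constant $C$ with $(1-\eps)d_S\leq d\leq(1+\eps)d_S+C$.
\end{enumerate}
\end{thmintro}

\begin{corintro}\label{corintro:radical}
In an infinite finitely generated group with finite amenable radical, every word metric is approximated, in the sense of Theorem~\ref{thmintro:metrics}(3), by growth tight metrics.
\end{corintro}

A group may have uncountably many normal subgroups, but under the hypothesis of Theorem~\ref{thmintro:metrics} only countably many of them have to be tested. We treat them all at once with a metric whose growth exponent is produced at infinity, in the spirit of the convergent groups of Dal'Bo, Otal and Peign\'e \cite{DOP}. We do not claim that this metric is roughly geodesic.

\subsection{Further questions}
Our results do not classify all groups with a growth tight generating set. Indeed, condition \eqref{eq:hypothesis} fails in every inner amenable group (Remark~\ref{rem:converse}), and for such groups Theorem~\ref{thmintro:metrics} provides only a metric.

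\begin{ques}
Is every infinite finitely generated group with finite amenable radical growth tight with respect to some finite generating set?
\end{ques}

The implication $(1)\Rightarrow(2)$ of Theorem~\ref{thmintro:metrics} holds for all finitely generated groups. We do not know whether its converse does.

\begin{ques}
Does Theorem~\ref{thmintro:metrics} hold for groups that contain an infinite ascending chain of finite normal subgroups?
\end{ques}

\section{Preliminaries}
\textbf{Notation and conventions.} Throughout, $G$ is an infinite finitely generated group. Generating sets are finite, symmetric and contain the identity, so the ball of radius $n$ for a generating set $S$ is $B_n=S^n$. The word length of $g$ is $\abs{g}$, or $\abs{g}_S$ if the generating set needs to be specified.

\subsection{Growth}
The sequence $\abs{B_n}$ is submultiplicative, so the \emph{growth exponent}
\[
\omega=\omega(G,S)=\lim_{n\to\infty}\tfrac1n\log\abs{B_n}
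\]
exists, and $\abs{B_n}\geq e^{\omega n}$ for all $n$. The series $\sum_{g\in G}e^{-s\abs g}$ converges for $s>\omega$. For a subgroup $H$ we set
\[
\omega(H\bs G,S)=\limsup_{n\to\infty}\tfrac1n\log\abs{\{Hg: g\in B_n\}}.
\]
If $H$ is normal, this is the growth exponent of $G/H$ with respect to the image of $S$. Upper growth exponents for an admissible metric are defined in the same way, using the balls of that metric.

\begin{lem}\label{lem:necessary}
If $G$ has a growth tight admissible metric, then $\liminf_n\frac1n\log\abs{N\cap B_n}>0$ for every infinite normal subgroup $N$.
\end{lem}
\begin{proof}
Let $D_t$ be the ball of radius $t$ about $1$ in the given metric, and let $\ov{D_t}$ be its image in $G/N$. Two points of $D_t$ with the same image differ by an element of $N\cap D_{2t}$. Hence $\abs{D_t}\leq\abs{\ov{D_t}}\cdot\abs{N\cap D_{2t}}$, and growth tightness gives $\liminf_t\frac1t\log\abs{N\cap D_{2t}}>0$. By admissibility there is an integer $C$ with $D_{2t}\subseteq B_{Ct}$ for all integers $t\geq1$, and the claim follows.
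\end{proof}

\subsection{The conjugation representation}
Let $K$ be a finite normal subgroup of $G$ and let $\Omega=G\setminus K$. Define $\pi$ on $\ell^2(\Omega)$ by $\pi(g)\delta_x=\delta_{gxg^{-1}}$. For a finitely supported function $f$ on $G$ we write $\pi(f)=\sum_g f(g)\pi(g)$, and for a finite set $A$ we write $\pi(A)=\pi(1_A)$. The matrices $\pi(g)$ have non-negative entries, so
\begin{equation}\label{eq:monotone}
0\leq f\leq f'\quad\Longrightarrow\quad\norm{\pi(f)}\leq\norm{\pi(f')}.
\end{equation}
Set $t_m=\norm{\pi(B_m)}$, and note that $t_m\geq1$. Since $1_{B_{m+n}}\leq1_{B_m}*1_{B_n}$, we have $t_{m+n}\leq t_mt_n$. Thus we can define
\[
\kappa=\kappa(G,S)=\lim_{m\to\infty}\tfrac1m\log t_m=\inf_{m\geq1}\tfrac1m\log t_m.
\]
Condition \eqref{eq:hypothesis} says precisely that $\kappa<\omega$.

For a probability measure $\mu$ on $G$, we denote its $n$-th convolution power by $\mu^n$.

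\begin{lem}\label{lem:l2}
Every finitely supported probability measure $\mu$ on $G$ satisfies $\norm{\mu^n}_2\leq\norm{\pi(\mu)}^n$.
\end{lem}
\begin{proof}
Fix $x\in\Omega$. The vector $\pi(\mu)^n\delta_x$ is the push-forward of $\mu^n$ under $g\mapsto gxg^{-1}$. Pushing forward a non-negative function does not decrease its $\ell^2$--norm.
\end{proof}

The \emph{FC-centre} of $G$ is the normal subgroup of elements with finite conjugacy class. The next lemma is standard, and we include its short proof.

\begin{lem}\label{lem:gap}
Suppose that $G$ is not inner amenable, and let $K$ be its FC-centre. Then $K$ is finite, and $\norm{\pi(\mu)}<1$ whenever $\mu$ is the uniform measure on a generating set.
\end{lem}
\begin{proof}
If $K$ were infinite, there would be infinitely many finite conjugacy classes. A weak$^*$ accumulation point of the uniform measures on these classes would be an invariant mean vanishing on finite sets. So $K$ is finite.

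Suppose that $\norm{\pi(\mu)}=1$, and take unit vectors $\xi_n$ with $\norm{\pi(\mu)\xi_n}\to1$. The support of $\mu$ contains $1$, so uniform convexity gives $\norm{\pi(s)\xi_n-\xi_n}\to0$ for every generator $s$. A weak$^*$ accumulation point of the probability measures $\abs{\xi_n}^2$ is then a conjugation-invariant mean on $\Omega$. All orbits in $\Omega$ are infinite, so this mean vanishes on finite sets, a contradiction.
\end{proof}

\begin{rem}\label{rem:converse}
Conversely, suppose that $G$ is inner amenable. For any finite normal subgroup $K$ there is an invariant mean on $\Omega$, so $\pi$ has almost invariant vectors by Reiter's criterion. Thus $t_m=\abs{B_m}$ and $\kappa=\omega$ for every generating set.
\end{rem}

\subsection{Entropy}
We use the Shannon theorem for random walks in the following form.

\begin{thm}[\cite{Der,KV}]\label{thm:shannon}
Let $\mu$ be a finitely supported probability measure on $G$, and let $X_n$ be the product of the first $n$ terms of a sequence of independent elements with law $\mu$. There is a constant $h\geq0$ such that $-\frac1n\log\mu^n(X_n)\to h$ almost surely.
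\end{thm}

\section{A spectral gap for conjugation implies growth tightness}\label{sec:criterion}
In this section we prove Theorem~\ref{thmintro:criterion}. Fix $G$, $S$ and $K$ with $\kappa<\omega$, and fix $q\geq1$. Set
\[
C=2q\abs K(q+1)^2.
\]
Since $\frac1m\log(t_m\abs{B_m})\to\kappa+\omega<2\omega$, we can fix $m\geq1$ such that
\begin{equation}\label{eq:m}
36\,C\,t_m\abs{B_m}\leq e^{2\omega m}.
\end{equation}
The integer $m$ depends only on $G$, $S$, $K$ and $q$. As $\abs{B_m}\geq e^{\omega m}$, we also have $Ct_m\leq\abs{B_m}$.

Let $P\subseteq B_\ell\setminus K$ have at most $q$ elements, and let $H$ be confined by $P$. Thus for every $g\in G$ there exists $p\in P$ with $gpg^{-1}\in H$, that is, with $Hgp=Hg$.

\subsection{Returning sequences}
We first isolate the sequences along which the difference between two insertions can die out.

\begin{defn}\label{def:returning}
A sequence $(u_1,\dots,u_r)$ of elements of $B_m$, with $r\geq1$, is \emph{returning} if there exist $a_0\in P\cup P^{-1}$ and $x_1,y_1,\dots,x_r,y_r\in P\cup\{1\}$ such that the elements
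\[
a_i=x_i^{-1}u_i^{-1}a_{i-1}u_iy_i\qquad(1\leq i\leq r)
\]
satisfy $a_1,\dots,a_{r-1}\notin K$ and $a_r\in K$.
\end{defn}

\begin{lem}\label{lem:returning}
There are at most $(Ct_m)^r$ returning sequences of length $r$.
\end{lem}
\begin{proof}
Fix $a_0$, the elements $x_i,y_i$, and the final value $a_r\in K$. There are at most $2q(q+1)^{2r}\abs K\leq C^r$ ways to do so. It suffices to show that each choice admits at most $t_m^r$ sequences.

Let $f=x_ra_ry_r^{-1}$. The last equation in Definition~\ref{def:returning} reads $u_r^{-1}a_{r-1}u_r=f$. Since $a_{r-1}\in\Omega$, there is no solution unless $f\in\Omega$, so we assume this.

Let $T=\pi(B_m)$. As $B_m$ is symmetric, $T\delta_a=\sum_{u\in B_m}\delta_{u^{-1}au}$. Define $M_i$ on $\ell^2(\Omega)$ by $M_i\delta_a=\delta_{x_i^{-1}ay_i}$ if $x_i^{-1}ay_i\in\Omega$, and by $M_i\delta_a=0$ otherwise. The map $a\mapsto x_i^{-1}ay_i$ is injective, so $\norm{M_i}\leq1$. Expanding the product, the number of sequences compatible with our choices is
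\[
\langle TM_{r-1}T\cdots M_1T\,\delta_{a_0},\,\delta_f\rangle\leq\norm T^r=t_m^r.\qedhere
\]
\end{proof}

Now let $\bu=(u_1,\dots,u_k)$ be a sequence of $k$ elements of $B_m$. An index $i$ is \emph{obstructed} if $(u_i,\dots,u_j)$ is returning for some $j$ with $i\leq j\leq k$. We denote the set of unobstructed indices by $F(\bu)$, and we call $\bu$ \emph{good} if $\abs{F(\bu)}>k/2$.

\begin{lem}\label{lem:good}
At most $(e^{\omega m}/2)^k$ sequences of length $k$ are not good.
\end{lem}
\begin{proof}
Suppose that $\bu$ is not good. Let $i_1$ be the first obstructed index, and choose $j_1$ such that $(u_{i_1},\dots,u_{j_1})$ is returning. Let $i_2$ be the first obstructed index after $j_1$, and continue in the same way. This produces disjoint intervals, each carrying a returning sequence, whose union contains every obstructed index. Their total length $r$ is therefore at least $k/2$.

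There are at most $3^k$ families of disjoint intervals in $\{1,\dots,k\}$, because each index either begins an interval, continues one, or is not covered. By Lemma~\ref{lem:returning} and the inequality $Ct_m\leq\abs{B_m}$, a given family arises from at most
\[
(Ct_m)^r\abs{B_m}^{k-r}\leq(Ct_m\abs{B_m})^{k/2}
\]
sequences. By \eqref{eq:m}, the total is at most $3^k(e^{\omega m}/6)^k$.
\end{proof}

\subsection{Insertions}
Given $\bu=(u_1,\dots,u_k)$, set $g_0=1$ and $g_i=u_1\cdots u_i$. For $1\leq i\leq k$, choose $p_i\in P$ with $Hg_{i-1}p_i=Hg_{i-1}$. For $I\subseteq\{1,\dots,k\}$, let $p_i^I=p_i$ if $i\in I$ and $p_i^I=1$ otherwise, and define
\[
\bu_I=p_1^Iu_1\,p_2^Iu_2\cdots p_k^Iu_k\in G.
\]

\begin{lem}\label{lem:insert}
For every $I$ we have $H\bu_I=Hg_k$ and $\abs{\bu_I}\leq mk+\ell\abs I$. Moreover, the elements $\bu_I$ with $I\subseteq F(\bu)$ are pairwise distinct.
\end{lem}
\begin{proof}
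The length bound is clear. By induction on $i$ we have $Hp_1^Iu_1\cdots p_i^Iu_i=Hg_i$, which gives the first claim.

Suppose that $\bu_I=\bu_J$ for distinct subsets $I,J\subseteq F(\bu)$. Let $i$ be the least element of their symmetric difference. Put $p_{k+1}^I=p_{k+1}^J=1$, and for $0\leq j\leq k$ let
\[
a_j=\big(p_1^Iu_1\cdots p_j^Iu_j\,p_{j+1}^I\big)^{-1}\big(p_1^Ju_1\cdots p_j^Ju_j\,p_{j+1}^J\big).
\]
Then $a_{i-1}=p_i^{\pm1}$ and $a_k=1$. For $j\geq 1$ we have
\[
a_j=(p_{j+1}^I)^{-1}u_j^{-1}a_{j-1}u_j\,p_{j+1}^J.
\]
Let $j\geq i$ be minimal with $a_j\in K$. Then $(u_i,\dots,u_j)$ is returning, so $i$ is obstructed. This contradicts $i\in I\cup J\subseteq F(\bu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:criterion}]
Fix $k\geq1$. For each right coset of $H$ that meets $B_{mk}$, choose one sequence of $k$ elements of $B_m$ whose product lies in that coset. Let $L_k$ be the number of cosets whose chosen sequence is good.

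By Lemma~\ref{lem:insert}, the elements $\bu_I$ are pairwise distinct as $\bu$ ranges over the chosen good sequences and $I$ over the subsets of $F(\bu)$. Hence, for $s>\omega$,
\[
\sum_{g\in G}e^{-s\abs g}\geq\sum_{\bu}\sum_{I\subseteq F(\bu)}e^{-s(mk+\ell\abs I)}\geq L_k\,e^{-smk}\,(1+e^{-s\ell})^{k/2}.
\]
The left-hand side is finite and does not depend on $k$. Letting $k\to\infty$ and then $s\to\omega$, we get
\[
\limsup_{k\to\infty}\tfrac1k\log L_k\leq\omega m-\tfrac12\log(1+e^{-\omega\ell}).
\]
By Lemma~\ref{lem:good}, the number of remaining cosets satisfies the same bound, since $\frac12\log(1+e^{-\omega\ell})\leq\log2$. The number of cosets meeting $B_n$ is non-decreasing in $n$, so its upper exponent can be computed along multiples of $m$. Therefore
\[
\omega(H\bs G,S)\leq\omega-\frac1{2m}\log(1+e^{-\omega\ell})\leq\omega-\frac{e^{-\omega\ell}}{4m},
\]
and we can take $c=1/(4m)$. Finally, an infinite normal subgroup contains an element $p\notin K$, and it is confined by $\{p\}$.
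\end{proof}

We record two situations in which the criterion applies to a generating set given in advance. Recall that $G$ has \emph{rapid decay} if there is a polynomial $Q$ such that every $f$ supported in $B_m$ has norm at most $Q(m)\norm f_2$ in the regular representation.

\begin{cor}\label{cor:given}
Let $K$ be a finite normal subgroup of $G$, and let $S$ be a generating set. In each of the following cases, $G$ is growth tight with respect to $S$.
\begin{enumerate}
\item The uniform measure $\mu$ on $S$ satisfies $\norm{\pi(\mu)}<\abs S^{-1/3}$.
\item The group $G$ has exponential growth and rapid decay, and every element outside $K$ has amenable centralizer.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $\rho=\norm{\pi(\mu)}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:l2} give $1\leq\abs{B_n}^{1/2}\rho^n$. Hence $e^\omega\geq\rho^{-2}>\abs S\rho=t_1$.

(2) The representation $\pi$ is a direct sum of quasi-regular representations with amenable stabilizers. It is therefore weakly contained in the regular representation \cite[Appendices F and G]{BHV}. Thus $t_m\leq Q(m)\abs{B_m}^{1/2}$, and $\kappa\leq\omega/2<\omega$.
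\end{proof}

\section{Construction of the generating set}
In view of Theorem~\ref{thmintro:criterion}, Theorem~\ref{thmintro:existence} follows from the next proposition.

\begin{prop}\label{prop:generating}
Suppose that $G$ is not inner amenable, and let $K$ be its FC-centre. Then every generating set $S_0$ is contained in a generating set $S$ with $\kappa(G,S)<\omega(G,S)$.
\end{prop}
\begin{proof}
Let $\mu$ be the uniform measure on $S_0$. By Lemma~\ref{lem:gap}, $K$ is finite and $\norm{\pi(\mu)}=e^{-\gamma}$ for some $\gamma>0$. Let $X_n$ and $h$ be as in Theorem~\ref{thm:shannon}. Lemma~\ref{lem:l2} shows that $\mu^n(g)\leq e^{-\gamma n}$ for all $g$, so
\begin{equation}\label{eq:h}
h\geq\gamma.
\end{equation}
Set $\alpha=\gamma/(4\log\abs{S_0})$. For an integer $L\geq1/\alpha$, define
\[
T_L=\{g\in G:\mu^L(g)\geq e^{-(h+\gamma/4)L}\}\qquad\text{and}\qquad S_L=T_L\cup S_0^{\lfloor\alpha L\rfloor}.
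\]
The measure $\mu$ is symmetric, so $S_L$ is a generating set, and it contains $S_0$. By Theorem~\ref{thm:shannon}, $\mu^L(T_L)\to1$ as $L\to\infty$.

\emph{Upper bound for $\kappa$.} We have $1_{T_L}\leq e^{(h+\gamma/4)L}\mu^L$ and $\abs{S_0^{\lfloor\alpha L\rfloor}}\leq e^{\gamma L/4}$. Using \eqref{eq:monotone} and then \eqref{eq:h}, we obtain
\[
\norm{\pi(S_L)}\leq e^{(h+\gamma/4)L}e^{-\gamma L}+e^{\gamma L/4}\leq2e^{(h-3\gamma/4)L}.
\]
Hence $\kappa(G,S_L)\leq(h-3\gamma/4)L+\log2$.

\emph{Lower bound for $\omega$.} Let $\theta_L$ be the expectation of $\abs{X_L}_{S_L}$. Since $\lfloor\alpha L\rfloor\geq\alpha L/2$, every element of $S_0^L$ has $S_L$--length at most $2/\alpha+1$. Thus
\[
\theta_L\leq1+(1-\mu^L(T_L))(2/\alpha+1),
\]
and $\limsup_L\theta_L\leq1$.

Fix $L$ and $\eta>0$. The element $X_{Lk}$ is a product of $k$ independent copies of $X_L$. By the law of large numbers and Theorem~\ref{thm:shannon}, for large $k$ the inequalities
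\[
\abs{X_{Lk}}_{S_L}\leq(\theta_L+\eta)k\qquad\text{and}\qquad\mu^{Lk}(X_{Lk})\leq e^{-(h-\eta)Lk}
\]
both hold with probability at least $1/2$. So the $S_L$--ball of radius $(\theta_L+\eta)k$ has at least $\frac12e^{(h-\eta)Lk}$ elements. Letting $k\to\infty$ and then $\eta\to0$ gives $\theta_L\,\omega(G,S_L)\geq hL$.

For large $L$ we conclude that $\omega(G,S_L)\geq(h-\gamma/4)L>\kappa(G,S_L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:examples}]
We check that none of the groups is inner amenable.

In case \eqref{item:T}, let $K$ be the FC-centre. The representation $\pi$ has no non-zero invariant vector, because all orbits in $\Omega$ are infinite. By property (T) it has no almost invariant vectors, and Remark~\ref{rem:converse} applies.

Cases \eqref{item:betti} and \eqref{item:linear} follow from two theorems of Tucker-Drob \cite{TD}. Inner amenable groups have fixed price one, and hence vanishing first $\ell^2$--Betti number (see also \cite{CSU}). Inner amenable linear groups have an infinite amenable normal subgroup.

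In case \eqref{item:centralizer}, take $K=\{1\}$. As in Corollary~\ref{cor:given}, $\pi$ is weakly contained in the regular representation. Since $G$ is non-amenable, $\pi$ has no almost invariant vectors. The Burnside groups in question have cyclic centralizers \cite{Ad1} and are non-amenable \cite{Ad2}.

For \eqref{item:product}, the acylindrically hyperbolic factors are not inner amenable by \cite[Theorem~8.14]{DGO}. A conjugation-invariant mean on the product projects to one on each factor. If a factor is not inner amenable, this projection gives full mass to its FC-centre, as otherwise its restriction to the complement could be normalized to an invariant mean vanishing on finite sets. Hence the original mean gives full mass to the product of the FC-centres, which is finite by Lemma~\ref{lem:gap}.
\end{proof}

\section{Growth tight metrics}
In this section we prove Theorem~\ref{thmintro:metrics}. The implication $(3)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(2)$ is Lemma~\ref{lem:necessary}. We therefore assume (2), fix a generating set $S$, and write $b=\log\abs S$. Applying (2) to $G$ itself shows that $\omega>0$. We also fix $\eta$ with $0<\eta<1/b$.

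\begin{lem}\label{lem:countable}
There is a sequence $N_1,N_2,\dots$ of infinite normal subgroups such that every infinite normal subgroup of $G$ contains some $N_i$.
\end{lem}
\begin{proof}
Let $K$ be a maximal finite normal subgroup. If $g\notin K$, then the normal closure of $g$ is infinite, since otherwise its product with $K$ would be a larger finite normal subgroup. Every infinite normal subgroup contains such a $g$, and $G$ is countable.
\end{proof}

We now build finite sets of controlled size that collapse exponentially in each quotient $G/N_i$.

\begin{lem}\label{lem:sets}
There are finite sets $A_t\subseteq G$ and integers $j_t\geq0$, for $t=1,2,\dots$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $e^t/\abs S<\abs{A_t}\leq e^t$.
\item $B_{j_t}\subseteq A_t$, and $\liminf_t j_t/t\geq(1-b\eta)/\omega$.
\item Every $a\in A_t$ satisfies $\abs a\leq(1/\omega+\eta)t$.
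\item For each $i$ there exists $\delta_i>0$ such that, for all large $t$, the image of $A_t$ in $G/N_i$ has at most $e^{(1-\delta_i)t}$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
By (2), there are constants $c_i>0$ such that $\abs{N_i\cap B_r}\geq e^{c_ir}$ for all large $r$. Choose recursively numbers $\eta_i>0$ that decrease so quickly that
\[
\sum_{i\geq1}\eta_i\leq\eta\qquad\text{and}\qquad b\sum_{j>i}\eta_j\leq\frac{c_i\eta_i}4\quad\text{for all }i.
\]
Let $V_{i,t}=N_i\cap B_{\lfloor\eta_it\rfloor}$. This set contains $1$ and has at most $e^{b\eta_it}$ elements. For fixed $t$, it equals $\{1\}$ for all but finitely many $i$. Hence the product $V_t=V_{1,t}V_{2,t}\cdots$ is defined, lies in $B_{\lfloor\eta t\rfloor}$, and satisfies $\abs{V_t}\leq e^{b\eta t}\leq e^t$. Let $j_t$ be the largest $j\geq0$ with $\abs{B_jV_t}\leq e^t$, and set
\[
A_t=B_{j_t}V_t.
\]

By maximality, $e^t<\abs{B_{j_t+1}V_t}\leq\abs S\abs{A_t}$, which proves (i). Maximality also gives $\abs{B_{j_t+1}}>e^{(1-b\eta)t}$. As $\log\abs{B_j}=\omega j+o(j)$, this proves (ii). From $e^{\omega j_t}\leq\abs{B_{j_t}}\leq e^t$ we get $j_t\leq t/\omega$, and (iii) follows.

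For (iv), fix $i$ and denote images in $G/N_i$ by a bar. Let $U=B_{j_t}V_{1,t}\cdots V_{i-1,t}$. The set $A_t$ contains $UV_{i,t}$, and $V_{i,t}\subseteq N_i$. Translates of $V_{i,t}$ by elements of distinct cosets of $N_i$ are disjoint, so
\[
\abs{\ov U}\cdot\abs{V_{i,t}}\leq\abs{A_t}\leq e^t.
\]
For large $t$ we have $\abs{V_{i,t}}\geq e^{3c_i\eta_it/4}$. On the other hand, $V_{i,t}$ has trivial image in $G/N_i$, so
\[
\abs{\ov{A_t}}\leq\abs{\ov U}\prod_{j>i}\abs{V_{j,t}}\leq\abs{\ov U}\,e^{c_i\eta_it/4}.
\]
Together, these estimates give (iv) with $\delta_i=c_i\eta_i/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:metrics}]
It remains to prove $(2)\Rightarrow(3)$. Let $w_t=t+\log(8t^2)$. For $g\in G$, let $l(g)$ be the least value of $w_{t_1}+\dots+w_{t_k}$ over all factorizations
\[
g=a_1\cdots a_k,\qquad k\geq0,\quad a_j\in A_{t_j}\cup A_{t_j}^{-1}.
\]
Such factorizations exist by Lemma~\ref{lem:sets}(ii). The minimum is attained because $w_t\geq t$. The function $l$ is symmetric and subadditive, and it vanishes only at $1$. So $(g,g')\mapsto l(g^{-1}g')$ is a left-invariant metric.

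\emph{Comparison with the word metric.} By Lemma~\ref{lem:sets}(iii), we have $\abs g\leq(1/\omega+\eta)\,l(g)$. Next, let $\sigma>\omega/(1-b\eta)$. If $\abs g$ is large and $t=\lceil\sigma\abs g\rceil$, then $g\in A_t$ by Lemma~\ref{lem:sets}(ii), so $l(g)\leq w_t$. It follows that
\[
\frac{\abs g}{1+\omega\eta}\leq\frac{l(g)}\omega\leq\frac{\abs g}{1-b\eta}+o(\abs g).
\]
If $\eta$ is small enough in terms of $\eps$, the metric $d$ defined by $l/\omega$ satisfies the inequalities in (3). Growth tightness is unaffected by rescaling, so we verify it for $l$.

\emph{Growth of $G$.} By Lemma~\ref{lem:sets}(i),
\begin{equation}\label{eq:sum}
2\sum_{t\geq1}\abs{A_t}e^{-w_t}\leq\sum_{t\geq1}\frac1{4t^2}<\frac12.
\end{equation}
Summing over all factorizations gives $\sum_ge^{-l(g)}\leq\sum_{k\geq0}2^{-k}$, so the upper growth exponent of $l$ is at most $1$. On the other hand, the $l$--ball of radius $w_t=t+O(\log t)$ contains $A_t$, which has more than $e^t/\abs S$ elements. Thus the growth exponent of $l$ exists as a limit and equals $1$.

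\emph{Growth of quotients.} By Lemma~\ref{lem:countable}, it suffices to consider $G/N_i$. Denote images in this quotient by a bar, let $\ov l(x)$ be the minimum of $l$ on a coset $x$, and set
\[
\Phi(s)=2\sum_{t\geq1}\abs{\ov{A_t}}\,e^{-sw_t}.
\]
By Lemma~\ref{lem:sets}(iv), the function $\Phi$ is finite and continuous in a neighbourhood of $s=1$. By \eqref{eq:sum}, $\Phi(1)<1/2$. Choose $0<s<1$ with $\Phi(s)<1$. A factorization in $G$ projects to a factorization of the same weight by elements of the sets $\ov{A_t}$ and their inverses. Hence
\[
\sum_{x\in G/N_i}e^{-s\ov l(x)}\leq\sum_{k\geq0}\Phi(s)^k<\infty.
\]
The upper growth exponent of $G/N_i$ is therefore at most $s<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro:radical}]
The amenable radical is finite and contains every finite normal subgroup, so it is a maximal finite normal subgroup. An infinite normal subgroup $N$ is non-amenable, so it contains a finitely generated non-amenable subgroup. That subgroup has exponential growth, and its ball of radius $n$ lies in $N\cap B_{Cn}$ for some constant $C$. Hence condition (2) of Theorem~\ref{thmintro:metrics} holds.
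\end{proof}

\end{document}
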